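\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\im}{\operatorname{Im}}

\title{EDM bounds on CP asymmetries in $B$ decays\\
in supersymmetry with effective MFV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parameter scans of supersymmetry with Effective Minimal Flavour Violation have
suggested that a complex stop trilinear coupling can give CP asymmetries above
10\% in $B\to K^*\mu^+\mu^-$ without violating bounds on electric dipole moments
(EDMs). This paper replaces the scans by inequalities, valid at leading loop
order. The imaginary part of the $b\to s\gamma$ coefficient is bounded by the
electron EDM times a function of the single ratio $m_A/m_\chi$ of pseudoscalar and
chargino masses. The bound is independent of the stop masses and mixing, the phase
and $\tan\beta$, and it is optimal to within a factor of five. With present data,
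the new physics contribution to the asymmetry $A_7$ is below 0.3\% for
$m_A\le3.4\,m_\chi$. For a heavy pseudoscalar, $A_7\approx3\%$ is still compatible
with the EDM limits, but a second inequality then forces a sizable contribution to
the neutron EDM.
\end{abstract}

\section{Introduction}

\noindent
Minimal Flavour Violation (MFV, \cite{MFV}) protects TeV-scale new physics (NP)
from flavour constraints, but leaves room for flavour-blind phases. Such phases
enter both EDMs and CP asymmetries in $B$ decays. How large the asymmetries can be
for given EDM limits is a timely question, since LHCb now measures the full set of
CP asymmetries in $B\to K^*\mu^+\mu^-$, so far without a signal \cite{LHCb}.

Supersymmetry with hierarchical sfermions and Effective MFV (EMFV, \cite{EMFV}) is
a favourable case, because the one-loop EDMs decouple. Refs.~\cite{BLS,Straub}
found by a scan that a complex stop trilinear coupling $A_t$ can then give an
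angular asymmetry $\langle A_7\rangle$ of 15--20\%, while a complex $\mu$ term
gives only small effects. The electron EDM limit has since improved by a factor of
400, and the current limits are \cite{JILA,nEDM}
\begin{equation}
|d_e|<4.1\times10^{-30}\,e\,\text{cm},\qquad
|d_n|<1.8\times10^{-26}\,e\,\text{cm}.
\label{eq:exp}
\end{equation}
A new scan could not show that large asymmetries are excluded, as it might miss
special stop spectra or cancellations between diagrams.

The necessary loop calculations are known. The two-loop squark contributions to
$d_e$ were obtained in \cite{CKP,Pilaftsis,CCK}, and their interplay with $B$
physics was studied numerically in \cite{BaekKo,ABP}. The closest work is that of
Nakai and Reece \cite{NR} (see also \cite{Cesarotti}). They compared EDMs with the
$b\to s\gamma$ rate and noted that $|\mu A_t|$ and $\tan\beta$ drop out of the
ratio, which still depends on the spectrum. They also noted that the EDM decouples
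at large $m_A$ while $b\to s\gamma$ does not. A relation between the chargino
contributions to $b\to s\gamma$ and to the bottom quark EDM was pointed out in
\cite{DV}, and correlations between dipole transitions and EDMs in MFV effective
theories were analyzed in \cite{Fajfer}. To my knowledge, no bound valid for all
stop parameters has been given.

Such bounds are derived here from two new observations. First, the $Z$ and $W$
exchange diagrams can never cancel more than 3\% of the photon contribution to
$d_e$. Second, this contribution and the $b\to s$ dipole coefficients are
integrals over \emph{the same positive measure}, which contains all the stop
parameters. Sect.~\ref{sec:model} defines the framework, and
sects.~\ref{sec:bs}--\ref{sec:dn} treat the $b\to s$ dipoles and the two EDMs.
The inequalities are proved in sect.~\ref{sec:bounds} and applied in
sect.~\ref{sec:pheno}.

\section{Effective MFV with a complex stop trilinear}\label{sec:model}

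\noindent
In EMFV, the symmetry
$U(1)_{\tilde B_1}\otimes U(1)_{\tilde B_2}\otimes U(1)_{\tilde B_3}\otimes U(3)_{d_R}$
is broken only by the down-type Yukawa matrix $Y_d$. Here $\tilde B_i$ acts on the
quark doublet and the up-type singlet of generation $i$. The only light sfermions
are the stops, with masses $\tilde m_1\le\tilde m_2$, and the left-handed sbottom,
with mass $\tilde m_b$.

I consider the scenario of \cite{BLS,Straub} that gave large effects. The
parameters $\mu$, $M_1$, $M_2$ and the Higgs VEVs are real, while $A_t$ is complex.
The gluino phase is arbitrary. The off-diagonal entry of the stop mass matrix is
$m_tX_t$, with $X_t=A_t-\mu\cot\beta$. Unless stated otherwise, I assume
\begin{equation}
\mu M_2>m_W^2,\qquad\text{or}\qquad
\mu M_2<0\ \text{ and }\ \cot\beta\le|M_2/\mu|\le\tan\beta .
\label{eq:cond}
\end{equation}
The first case includes the whole range scanned in \cite{BLS}. The numerical
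inputs are $v=246$~GeV, $s_W^2=0.231$ and $\alpha=1/137$.

As in \cite{BLS}, the Wilson coefficients are taken at one loop and the electron
EDM at two loops, at leading order in the down-type Yukawa couplings. The heavy
sfermions are decoupled. No expansion is made in stop mixing, in chargino mixing,
or in any ratio of the remaining masses.

All stop parameters will enter through the positive linear functional
\begin{equation}
\langle\rho\rangle\equiv J\int_0^\infty
\frac{d\tau\,\rho(\tau)}{(\tau+\tilde m_1^2)(\tau+\tilde m_2^2)}\,,
\qquad
J\equiv\frac{m_t^2\,|\im(\mu A_t)|}{\sin2\beta}\,.
\label{eq:measure}
\end{equation}

\section{\boldmath The $b\to s$ dipole operators}\label{sec:bs}

\noindent
The effective Hamiltonian is
$\mathcal H=-\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^*(C_7O_7+C_8O_8)+\text{h.c.}$, with
\begin{equation}
O_7=\frac{e\,m_b}{16\pi^2}\,\bar s\sigma_{\mu\nu}P_Rb\,F^{\mu\nu},\qquad
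O_8=\frac{g_sm_b}{16\pi^2}\,\bar s\sigma_{\mu\nu}T^aP_Rb\,G^{a\mu\nu}.
\end{equation}
Below, $C_{7,8}$ denote the NP contributions only, at the matching scale unless
another scale is shown.

The charged Higgs, gluino and neutralino loops are real, and so are the chargino
terms without a chirality flip on the chargino line. The Wino--Higgsino term
depends on stop mixing only through $|T_{kL}|^2$, where $T$ diagonalizes the stop
mass matrix, so it is real as well. The only complex term is \cite{BBMR,BG}
\begin{equation}
C_i\supset\pm\frac{m_t}{\sin2\beta}\sum_{a,k}U_{a2}V_{a2}\,m_{\chi_a}\,
T_{kL}^*T_{kR}\,\Phi_i(m_{\chi_a}^2,\tilde m_k^2),
\label{eq:C}
\end{equation}
where the conventional overall sign is common to $i=7,8$, and
\begin{equation}
\Phi_7(m^2,s)=\int_0^1dx\,\frac{x^2+\frac23x(1-x)}{xm^2+(1-x)s}\,,\qquad
\Phi_8(m^2,s)=\int_0^1dx\,\frac{x(1-x)}{xm^2+(1-x)s}\,.
\end{equation}
The real orthogonal matrices $U,V$ diagonalize the chargino mass matrix,
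\begin{equation}
M=\begin{pmatrix}M_2&\sqrt2m_W\sin\beta\\ \sqrt2m_W\cos\beta&\mu\end{pmatrix}
=U^T\operatorname{diag}(m_{\chi_1},m_{\chi_2})\,V ,
\end{equation}
and $m_\chi\equiv m_{\chi_1}$ is the lighter mass. In terms of $y=m^2/s$,
\begin{equation}
s\,\Phi_8=\frac{1-y^2+2y\ln y}{2(1-y)^3}\,,\qquad
s\left(\Phi_7-\tfrac23\Phi_8\right)=\frac{-3+4y-y^2-2\ln y}{2(1-y)^3}\,.
\label{eq:closed}
\end{equation}

The substitution $\tau=xm^2/(1-x)$ gives
$\Phi_i=\int_0^\infty d\tau\,\rho_i^{(m)}(\tau)/(\tau+s)$, with
\begin{equation}
\rho_7^{(m)}=\frac{\tau(\tau+\frac23m^2)}{(\tau+m^2)^3}\,,\qquad
\rho_8^{(m)}=\frac{\tau\,m^2}{(\tau+m^2)^3}\,.
\label{eq:rho78}
\end{equation}
The sum $\sum_kT_{kL}^*T_{kR}/(\tau+\tilde m_k^2)$ is an off-diagonal element of
the inverse of a $2\times2$ matrix. It equals
$-m_tX_t/[(\tau+\tilde m_1^2)(\tau+\tilde m_2^2)]$, up to a conventional complex
conjugation. Therefore
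\begin{equation}
\im C_{7,8}=\sigma\,\langle\rho_{7,8}\rangle,\qquad
\rho_i=\sum_ap_a\,\rho_i^{(m_{\chi_a})},\qquad
p_a=\frac{U_{a2}V_{a2}\,m_{\chi_a}}{\mu}\,,
\label{eq:ImC}
\end{equation}
with a common sign $\sigma$. For equal stop and chargino masses $m$, this gives
$\{\frac5{36},\frac1{12}\}J/m^4$, in agreement with eq.~(30) of \cite{BLS}.

It remains to show that the $p_a$ are probabilities. The $(2,2)$ element of
$M^T(\tau+MM^T)^{-1}$, divided by $\mu$, is
\begin{equation}
\sum_a\frac{p_a}{\tau+m_{\chi_a}^2}
=\frac{\tau+M_*^2}{(\tau+m_{\chi_1}^2)(\tau+m_{\chi_2}^2)}\,,\qquad
M_*^2=\frac{M_2}{\mu}\det M .
\end{equation}
Hence $p_1+p_2=1$, and both weights are non-negative if $M_*^2$ lies between the
two squared masses. Using $\sum_am_{\chi_a}^2=M_2^2+\mu^2+2m_W^2$ and
$\det M=\mu M_2-m_W^2\sin2\beta$, one finds
\begin{equation}
(M_*^2-m_{\chi_1}^2)(M_*^2-m_{\chi_2}^2)
=-M_*^2m_W^2\left[2+\left(\frac{M_2}\mu+\frac\mu{M_2}\right)\sin2\beta\right].
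\end{equation}
In both cases of (\ref{eq:cond}), $M_*^2$ is positive and the bracket is
non-negative. Thus $p_a\ge0$.

\section{The electron EDM}\label{sec:de}

\noindent
At two loops, $d_e$ arises from a squark loop attached to the electron line by
$\gamma A$, $ZA$ or $W^\mp H^\pm$ exchange \cite{CKP,Pilaftsis,CCK,NR}. Chargino
and neutralino loops conserve CP in this scenario. With $w=x(1-x)$, define
\begin{equation}
K_V(s,s')=\int_0^1dx\int_0^\infty
\frac{dq^2\;q^2\,w\,f_V(x)}
{(q^2+m_V^2)(q^2+m_S^2)\,[xs+(1-x)s'+wq^2]}\,.
\end{equation}
For $V=\gamma,Z$ one has $m_S=m_A$ and $f_V=1$. For $V=W$ one has
$m_S=m_{H^\pm}\ge m_A$ and $f_W=Q_tx+Q_b(1-x)=x-\frac13$.

The pseudoscalar couples to the electron with strength $m_e\tan\beta/v$. Its
diagonal couplings to the two stops are $\pm\lambda$, where
$\lambda=2m_t^2\im(\mu A_t)/[v\sin^2\!\beta\,(\tilde m_2^2-\tilde m_1^2)]$. The
photon diagram carries a further factor $eN_cQ_t^2\alpha/(32\pi^3)$. The known
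result can then be written as
\begin{equation}
|d_e|=d_0\,J\,\frac{|\Delta_\gamma+\Delta_Z+\Delta_W|}{\tilde m_2^2-\tilde m_1^2}\,,
\qquad
d_0=\frac{e\,\alpha\,m_e}{6\pi^3v^2}=6.5\times10^{-27}\,e\,\text{cm}.
\label{eq:de}
\end{equation}
With $K_V^{kl}=K_V(\tilde m_k^2,\tilde m_l^2)$ and the stop mixing angle $\theta$,
the three terms are
\begin{align}
\Delta_\gamma&=K_\gamma^{11}-K_\gamma^{22},\\
\Delta_Z&=\frac{3(1-4s_W^2)}{8s_W^2c_W^2}
\Big[\big(\tfrac14-\tfrac23s_W^2\big)\big(K_Z^{11}-K_Z^{22}\big)
+\tfrac14\cos2\theta\,\big(K_Z^{11}+K_Z^{22}-2K_Z^{12}\big)\Big],
\label{eq:DZ}\\
\Delta_W&=\frac{9}{16s_W^2}
\Big[K_W(\tilde m_1^2,\tilde m_b^2)-K_W(\tilde m_2^2,\tilde m_b^2)\Big].
\label{eq:DW}
\end{align}

The sign of (\ref{eq:DW}) is important and is easily checked. The virtual photon
attaches to either lepton leg and gives $2e^2Q_eQ_t^2=-8e^2/9$. The $W$ attaches
only to the left-handed leg. Higgs doublet exchange produces the lepton and squark
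doublets in an $SU(2)$ singlet, on which the charged part of $g^2T^a\otimes T^a$
equals $-g^2/2$. The ratio of these two factors is $+9/(16s_W^2)$.\footnote{This
normalization follows the general formulae (11), (13) and (16) of \cite{NR}. The
prefactor in eq.~(17) of \cite{Pilaftsis} has the same sign but appears to be half
as large. All inequalities below hold for either value.}

For the photon term, the substitution $\tau=wq^2$ gives
\begin{equation}
\frac{J\,\Delta_\gamma}{\tilde m_2^2-\tilde m_1^2}=\langle\rho_e\rangle,\qquad
\rho_e(\tau)=\int_0^1dx\,\frac{w}{\tau+w\,m_A^2}\,.
\label{eq:rhoe}
\end{equation}
This involves the same functional as (\ref{eq:ImC}).

For the $Z$ term, note that $K_Z$ decreases in each argument, so that
$K_Z^{22}\le K_Z^{12}\le K_Z^{11}$. Together with $q^2/(q^2+m_Z^2)\le1$, this
implies
\begin{equation}
|K_Z^{11}+K_Z^{22}-2K_Z^{12}|\le K_Z^{11}-K_Z^{22}\le\Delta_\gamma .
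\end{equation}
The bracket in (\ref{eq:DZ}) therefore lies between
$-\frac23s_W^2\Delta_\gamma$ and $(\frac12-\frac23s_W^2)\Delta_\gamma$.
Numerically, $-0.025\,\Delta_\gamma\le\Delta_Z\le0.056\,\Delta_\gamma$.

The $W$ term needs more care, because $f_W$ changes sign. At fixed $q^2$, the $x$
integral in $-\partial_sK_W(s,\tilde m_b^2)$ is
\begin{equation}
I=\int_0^1dx\,(1-x)\big(x-\tfrac13\big)\varphi(x),\qquad
\varphi(x)=\Big[s+(1-x)\Big(\frac{\tilde m_b^2}{x}+q^2\Big)\Big]^{-2}.
\end{equation}
The squark charges are such that
$\int_0^1dx\,(1-x)f_W=(Q_t+2Q_b)/6=0$. One may therefore replace $\varphi(x)$ by
$\varphi(x)-\varphi(\frac13)$. Since $\varphi$ is increasing, the new integrand is
non-negative. Thus $I\ge0$, and $\Delta_W\ge0$ for every spectrum.

For an upper bound, keep only $x>\frac13$. Write
$(1-x)(x-\frac13)=w\,(1-\frac1{3x})$ and use $\varphi\le(s+wq^2)^{-2}$. Averaged
over $x\leftrightarrow1-x$, the positive part of $1-\frac1{3x}$ is at most
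$\frac13$. Hence $I\le\frac13\int_0^1dx\,w/(s+wq^2)^2$, which is one third of the
corresponding photon integral. The $q^2$ weight is also smaller than for the
photon, so $\Delta_W\le3\Delta_\gamma/(16s_W^2)$.

Adding the three terms gives, for arbitrary masses and mixing,
\begin{equation}
0.97\,\langle\rho_e\rangle\le\frac{|d_e|}{d_0}\le1.87\,\langle\rho_e\rangle .
\label{eq:nocancel}
\end{equation}

\section{The neutron EDM}\label{sec:dn}

\noindent
At first order in $Y_d$, the flavour symmetry requires the down-type dipole
operators to have coefficients $c_i(Y_d)_{ij}$, with one complex number $c_i$ for
each quark doublet. In the mass basis, the coefficient matrix is
$V_{\rm CKM}^\dagger\operatorname{diag}(c_i)V_{\rm CKM}\operatorname{diag}(m_d,m_s,m_b)$.
The one-loop sparticle contributions to $c_1$ and $c_2$ vanish when the heavy
squarks decouple. The $sb$ and $bb$ entries are then both proportional to $c_3$,
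in the ratio $V_{ts}^*:V_{tb}^*$. The bottom chromoelectric dipole moment, defined
by $\mathcal L=-\frac i2\tilde d_bg_s\bar b\sigma_{\mu\nu}T^a\gamma_5b\,G^{a\mu\nu}$,
is therefore
\begin{equation}
|\tilde d_b|=\frac{m_b|V_{tb}|^2}{4\pi^2v^2}\,|\im C_8| .
\label{eq:db}
\end{equation}
This is the gluonic analogue of the relation in \cite{DV}. It holds for
\emph{arbitrary} flavour-blind phases, and it is preserved by QCD running.

At the bottom threshold, $\tilde d_b$ generates the Weinberg operator \cite{CKLY}.
I use eqs.~(6.5) and (6.8) of \cite{HK}, with $\alpha_s(m_b)=0.21$:
\begin{equation}
\frac{d_n}{e}=\big[-1.77(1\pm0.5)+0.10(1\pm0.5)\big]\times10^{-2}\,\text{GeV}
\times\frac{g_s^3(m_b)}{32\pi^2}\,\frac{\tilde d_b(m_b)}{m_b}\,.
\end{equation}
Inserting (\ref{eq:db}), the bottom contribution to the neutron EDM is
\begin{equation}
|d_n^{(b)}|=(1.9\pm1.05)\times10^{-24}\,e\,\text{cm}\times|\im C_8(m_b)| .
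\label{eq:dn}
\end{equation}
Take the smallest value of the coefficient, $0.82\times10^{-24}\,e\,$cm, and assume
as in \cite{HK} that other sources do not cancel this contribution. Then
(\ref{eq:exp}) requires
\begin{equation}
|\im C_8(m_b)|<0.022 .
\label{eq:C8bound}
\end{equation}

\section{Bounds on the CP-violating dipoles}\label{sec:bounds}

\noindent
Let $\kappa=m_A^2/m_\chi^2$ and $E=|d_e|/(0.97\,d_0)$. The present limit is
$E<6.5\times10^{-4}$. Within the framework of sect.~\ref{sec:model}, the main
results are the following.
\begin{itemize}
\item For all stop and sbottom masses, all $A_t$ and all $\tan\beta$,
\begin{equation}
|\im C_7|\le B(\kappa)\,E,\qquad
B(\kappa)=6+0.26\,\max\!\big(0,\ \kappa-\tfrac{35}3\big).
\label{eq:main}
\end{equation}
No function of $\kappa$ can improve this by more than a factor of 2 for
$\kappa\le35/3$, or by more than a factor of 5 for any $\kappa$.
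\item For all $m_A$, $A_t$ and $\tan\beta$, and with $y=m_\chi^2/\tilde m_1^2$,
\begin{equation}
\frac23\le\frac{\im C_7}{\im C_8}\le R(y),\qquad
R(y)=\frac23+\frac{-3+4y-y^2-2\ln y}{1-y^2+2y\ln y}\,.
\label{eq:ratio}
\end{equation}
The function $R$ is decreasing, $R(1)=8/3$, and the upper bound is optimal.
\item The two EDMs also give a joint bound, again free of stop parameters,
\begin{equation}
|\im C_7|^2\le E\left(6\,|\im C_7|+\tfrac65\,\kappa\,|\im C_8|\right).
\label{eq:joint}
\end{equation}
\end{itemize}

To prove (\ref{eq:main}), it suffices to compare $\rho_7$ and $\rho_e$ pointwise.
The function $6w$ is a probability density on $[0,1]$, under which $w$ has mean
$\frac15$. Jensen's inequality applied to (\ref{eq:rhoe}) gives
\begin{equation}
1/\rho_e\le6\tau+\tfrac65m_A^2 .
\label{eq:jensen}
\end{equation}
For a chargino of mass $m\ge m_\chi$, set $t=\tau/m^2$. Then
\begin{equation}
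\frac{\rho_7^{(m)}}{\rho_e}
\le\frac{6\,t(t+\frac23)(t+\frac\kappa5)}{(1+t)^3}
=6\,\frac{t^3+3t^2+\frac{14}9t}{(1+t)^3}
+\frac65\Big(\kappa-\frac{35}3\Big)\frac{t(t+\frac23)}{(1+t)^3}\,.
\end{equation}
The first fraction on the right is below 1. The last one has its maximum at
$t=(1+\sqrt7)/3$, where it is below $0.211$. Hence
$\rho_7^{(m)}\le B(\kappa)\rho_e$. Averaging with the weights $p_a$, applying
(\ref{eq:measure}) and using $\langle\rho_e\rangle\le E$ from (\ref{eq:nocancel})
proves (\ref{eq:main}).

If (\ref{eq:cond}) fails, one weight can be negative, but it is then smaller in
magnitude than the other. The same proof gives (\ref{eq:main}) with the right-hand
side multiplied by $\max(1,p_1,p_2)$.

For the optimality statement, take $M_2\to\infty$, so that $p_1\to1$. At large
$\tau$ one has $\tau\rho_7\to1$ and $\tau\rho_e\to\frac16$. For heavy degenerate
stops, both integrals are dominated by the logarithm from this region, and
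$\langle\rho_7\rangle/\langle\rho_e\rangle\to6$. For
$\tilde m_{1,2}\to m_\chi$, the inequality $\rho_e\le1/m_A^2$ gives instead
$\langle\rho_7\rangle/\langle\rho_e\rangle\ge5\kappa/36$. The constant 6 is thus
the best possible one for the photon term when $\kappa\le35/3$, and in general
$B(\kappa)<2.4\max(6,5\kappa/36)$. Passing to the full $d_e$ with
(\ref{eq:nocancel}) loses at most a further factor $1.87/0.97<2$.

To prove (\ref{eq:ratio}), note that $\rho_7^{(m)}=(\frac23+t)\rho_8^{(m)}$. For
one chargino, the ratio is therefore $\frac23$ plus the mean of $t$ under the
weight
\begin{equation}
\frac{t}{(1+t)^3(1+ty_1)(1+ty_2)}\,,\qquad y_k=m^2/\tilde m_k^2 .
\end{equation}
Multiplying a positive weight by an increasing function of $t$ cannot lower this
mean. Since $y\le y_1$, the function $(1+ty_1)(1+ty_2)/(1+ty)$ is increasing. The
mean is thus at most the one under the weight $t/[(1+t)^3(1+ty)]$, which equals
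$R(y)-\frac23$ by (\ref{eq:closed}). The same argument shows that $R$ is
decreasing. Summing over charginos with $p_a\ge0$ preserves both bounds. Equality
is approached for $\tilde m_2,M_2\to\infty$.

To prove (\ref{eq:joint}), combine the Cauchy--Schwarz inequality with
(\ref{eq:jensen}),
\begin{equation}
\langle\rho_7\rangle^2\le\langle\rho_e\rangle\,\langle\rho_7^2/\rho_e\rangle
\le E\,\big\langle6\tau\rho_7^2+\tfrac65m_A^2\rho_7^2\big\rangle .
\end{equation}
From (\ref{eq:rho78}) one reads off $\tau\rho_7^{(m)}\le1$ and
$(\rho_7^{(m)})^2\le\rho_8^{(m)}/m^2$. By convexity, $\tau\rho_7\le1$ and
$\rho_7^2\le\rho_8/m_\chi^2$, which gives (\ref{eq:joint}).

\section{\boldmath CP asymmetries in $B\to K^*\mu^+\mu^-$ and $B\to\eta'K_S$}
\label{sec:pheno}

\noindent
For a direct comparison with \cite{BLS}, I use its eq.~(35) for the NP
contribution to $A_7$, integrated over $1<q^2/\text{GeV}^2<6$:
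\begin{equation}
\hat A_7\equiv\langle A_7\rangle^{\rm NP}R_{\rm BR}\approx-0.91\,\im C_7(m_b).
\label{eq:A7}
\end{equation}
Here $R_{\rm BR}$ is the branching ratio divided by its Standard Model (SM) value,
and is close to one. At leading order, the running from a scale $\Lambda$ is
\begin{equation}
C_8(m_b)=\zeta^7C_8,\qquad
C_7(m_b)=\zeta^8C_7+\tfrac83(\zeta^7-\zeta^8)\,C_8,
\label{eq:run}
\end{equation}
where $\zeta=[\alpha_s(\Lambda)/\alpha_s(m_t)]^{2/21}[\alpha_s(m_t)/\alpha_s(m_b)]^{2/23}$.
For $\Lambda\ge m_t$ one has $\zeta\le0.945$.

\begin{table}[t]
\begin{center}
\begin{tabular}{lllll}
$m_A/m_\chi$ & $\le3.4$ & $6$ & $10$ & $20$\\
\hline
bound on $|\hat A_7|$ & $0.3\%$ & $0.6\%$ & $1.4\%$ & $5.1\%$
\end{tabular}
\end{center}
\caption{Upper bounds from the electron EDM on the NP contribution to $A_7$, for
arbitrary stop parameters.}
\label{tab:A7}
\end{table}

The lower bound in (\ref{eq:ratio}) implies
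$|\im C_7(m_b)|\le(4\zeta^7-3\zeta^8)|\im C_7|\le0.8\,|\im C_7|$. Then
(\ref{eq:main}) becomes
\begin{equation}
|\hat A_7|\lesssim4.7\times10^{-4}\,B(\kappa)\,
\frac{|d_e|}{4.1\times10^{-30}\,e\,\text{cm}}\,.
\label{eq:A7e}
\end{equation}
Some values are listed in table~\ref{tab:A7}. For $m_A\le3.4\,m_\chi$, the bound is
below the SM prediction $\langle A_7\rangle=3.4\times10^{-3}$ quoted in \cite{BLS}.
The scan in that paper had $m_A\le700$~GeV and $\mu,M_2\ge200$~GeV. This implies
$m_\chi\ge\min(\mu,M_2)-m_W>119$~GeV, so $m_A/m_\chi<6$. In the entire region where
15\% was found, the asymmetry is now below 0.6\%, and no choice of stop parameters
changes this. An effect of 1\% requires $m_A>8\,m_\chi$.

The neutron bound does not weaken at large $m_A$. By (\ref{eq:run}), the ratio
$\im C_7/\im C_8$ at $m_b$ is a weighted mean of its initial value and $\frac83$.
Eqs.~(\ref{eq:dn}), (\ref{eq:ratio}) and (\ref{eq:A7}) then give
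\begin{equation}
|d_n^{(b)}|\gtrsim9\times10^{-25}\,e\,\text{cm}\times
\frac{|\hat A_7|}{\max\big(\frac83,R(y)\big)}\,.
\label{eq:A7n}
\end{equation}
Barring cancellations in $d_n$, this limits $|\hat A_7|$ to about 5\% if the
chargino is heavier than the lighter stop, and to about 11\% if
$m_\chi\ge\tilde m_1/5$.

For $B\to\eta'K_S$, the amplitude is multiplied by $1+b\,C_8^*(m_W)$, where $b$ is
a hadronic coefficient of order one \cite{BHNR,BLS}. Neglecting its strong phase
and working to first order in $C_8$, the shift in the mixing-induced asymmetry is
$|\Delta S_{\eta'K_S}|\approx2(1-S_{\psi K_S}^2)^{1/2}|b\im C_8(m_W)|$.
Eq.~(\ref{eq:C8bound}) gives $|\Delta S_{\eta'K_S}|\lesssim0.05\,|b|$. This holds
for arbitrary flavour-blind phases, including a complex $\mu$ term.

Asymmetries of a few percent do remain compatible with (\ref{eq:exp}). Consider
\begin{equation}
\begin{gathered}
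\tilde m_1^2=1.8~\text{TeV}^2,\quad\tilde m_2^2=2.7~\text{TeV}^2,\quad
X_t=3i~\text{TeV},\quad\tan\beta=20,\\
\mu=0.3~\text{TeV},\quad M_{1,2}\gg\mu,\quad m_A=20~\text{TeV},
\end{gathered}
\end{equation}
with the running mass $m_t=150$~GeV and the heavy sfermions well above $m_A$.
Although $\tan\beta$ exceeds the range considered in \cite{BLS}, the correction to
the bottom mass, of order $y_t^2|\mu A_t|\tan\beta/(16\pi^2\tilde m_1\tilde m_2)$,
is only a few percent. I choose $\arg M_3=\arg X_t$, which removes the stop--gluino
contribution to the Weinberg operator.

Here $J=0.203~\text{TeV}^4$. Evaluating (\ref{eq:closed}) at $y=1/20$ and $1/30$
gives $|\im C_7|=0.061$ and $|\im C_8|=0.015$. With $\zeta=0.92$, these become
$0.034$ and $0.009$ at $m_b$. For the electron, (\ref{eq:nocancel}) and
$\rho_e\le1/m_A^2$ give
\begin{equation}
|d_e|\le1.87\,d_0\,
\frac{J\ln(\tilde m_2^2/\tilde m_1^2)}{m_A^2\,(\tilde m_2^2-\tilde m_1^2)}
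=2.8\times10^{-30}\,e\,\text{cm}.
\end{equation}
The light-quark dipole moments come from the same type of diagram. They are at most
a few tens of times larger than $d_e$ and are negligible in $d_n$. This point thus
has
\begin{equation}
|\hat A_7|\approx3\%,\qquad
|d_n^{(b)}|=(1.6\pm0.9)\times10^{-26}\,e\,\text{cm}.
\end{equation}
Since $\mu X_t$ is imaginary, the Higgsino term changes the $B\to X_s\gamma$ rate
only quadratically, by about 1\%.

These results have three limitations. First, they hold at leading loop order.
Three-loop effects can compete with (\ref{eq:de}) for strongly split spectra; an
example is CP-violating Higgs mixing \cite{Pilaftsis2} when the stops are much
heavier than $m_A$. A cancellation against such terms is not excluded. Second, the
molecular limit in (\ref{eq:exp}) is read as a limit on $d_e$ alone, which is
appropriate for moderate $\tan\beta$. Third, with a complex $\mu$ term the chargino
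loops can be tuned against the stop loops in $d_e$. In that case, only
(\ref{eq:db})--(\ref{eq:C8bound}) and the bound on $S_{\eta'K_S}$ are established
here.

\section{Conclusions}

\noindent
In EMFV with a complex $A_t$, the CP-violating $b\to s$ dipoles and the photon
contribution to the electron EDM are averages over one positive measure, and the
$Z$ and $W$ diagrams cannot cancel the photon diagram. The correlation between
EDMs and $B$ physics is therefore governed by inequalities that hold for every stop
spectrum, with close to optimal constants.

With present limits, the 15--20\% asymmetries of \cite{BLS,Straub} are reduced to
at most 0.6\% in the mass range for which they were obtained. A visible $A_7$
remains possible if the second Higgs doublet is much heavier than the chargino. It
then comes with a minimal contribution to the neutron EDM, so that improved
measurements of $A_7$ and $d_n$ together test the remaining region.

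\end{document}
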